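\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Entropy production of food webs with resident and excluded species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We obtain the entropy production of a food web of arbitrary structure
directly from its master equation, with bounds on all the errors.
For almost all rate constants we prove that the distribution
concentrates on a stable state, which divides the species into
residents and excluded ones. The entropy flux equals the energy input
divided by the temperature, plus an explicit positive term for each
excluded species. The known proportionality between the two fluxes
therefore holds for large populations if and only if no species is
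excluded. The new terms differ from those given by the contraction of
the space of states. In a food chain they are singular at the
extinction thresholds, with an exponent set by the immigration rate.
We also find the finite-size correction when all species coexist, and
a sum rule that gives the energy input in terms of the fluctuations of
the plants.

\end{abstract}

\maketitle

\section{Introduction}

Not all the species that reach a habitat manage to live there. Those
that find enough food settle in large numbers and form a food web
\cite{elton1927}. The others are excluded and appear only as occasional
visitors. The web is sustained by the energy that enters through the
plants and is handed on to the animals \cite{lotka1925,lindeman1942}.
When the populations are large, the outcome of this selection can be
studied by equations of the Lotka-Volterra type
\cite{lotka1925,volterra1931,hofbauer1998}.

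Tom\'e and de Oliveira \cite{tome2024} built a stochastic
thermodynamics for these webs upon a formula for the entropy production
of unidirectional transitions \cite{tome2024b}. Their main result is
that the stationary entropy flux $\Psi$ and the energy input $\varphi$
obey $\Psi=\varphi/T=kq/s_0$, where $q/s_0$ is the production of the
plants per unit of their mass. The same flux appears in the fluctuation
theorems of Rahav and Harbola \cite{rahav2014} and of Baiesi and
Falasco \cite{baiesi2015}. For a general unidirectional dynamics,
de Oliveira \cite{oliveira2024} found that its deterministic limit is
minus the divergence of the vector field; see also
\cite{baiesi2015,tome2026}.

The calculations of \cite{tome2024,oliveira2024} assume that the
distribution is a narrow and smooth peak. For a food web this raises two
difficulties. The master equation has no stationary distribution,
because the animals can die out. Moreover, an excluded species has only
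a few individuals, so that no expansion in the inverse population size
applies to it. Existing results on population processes do not settle
these points. Chazottes, Collet, and M\'el\'eard \cite{chazottes2019}
treat birth and death processes around a state of full coexistence.
Hening and Nguyen \cite{hening2018} and Ramirez Osorio
\cite{ramirez2026} treat continuous populations under environmental
noise. Nevash, Forgoston, and Hsieh \cite{nevash2026} study extinction
in webs close to ours by the WKB method. They show that the eigenvalues
at coexistence have nonpositive real parts, and assume that the
attractor is a fixed point.

Here we determine $\Psi$ for every structure of the web and almost all
rate constants, without assuming coexistence. We treat the original
model during its long metastable period, and also the true stationary
state that arises under a weak immigration. The main result is equation
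(\ref{main}), which contains the formula of \cite{tome2024} as the case
without excluded species. We first examine the deterministic equations.
We then prove that the distribution is concentrated, and use this to
calculate the fluxes of entropy and energy.

\section{Deterministic dynamics}

\subsection{Dynamic equations}

We use the model of \cite{tome2024}. The plants have the label $0$ and
the animals the labels $1,\ldots,n$, and $x_i$ is the scaled biomass of
species $i$. The feeding constant $b_{ij}$ is positive if the animal $i$
eats $j$, and zero otherwise. No species eats itself, no two species
eat each other, and species $1$ eats the plants. The links are
otherwise arbitrary. The animals have annihilation constants $c_i>0$.
The plants have $c_0=0$ and are produced at the rate $q>0$.

The gain and the loss of species $i$ per unit of its mass are
\beq
\alpha_i(x)=\sum_j b_{ij}x_j, \qquad \mu_i(x)=c_i+\sum_l b_{li}x_l.
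\eeq
Their difference is $g_i(x)=(Ax)_i-c_i$, where $A_{ij}=b_{ij}-b_{ji}$
is antisymmetric. The dynamic equations are $dx_i/dt=f_i$, with
\beq
f_0=q+x_0g_0, \qquad f_i=x_ig_i \quad (i\geq1).
\eeq

A stationary solution $s$ is called uninvadable \cite{hofbauer1998} if
no absent species can grow in it, that is,
\beq
g_0(s)=-\frac{q}{s_0}, \qquad g_i(s)\leq0, \qquad s_ig_i(s)=0
\quad (i\geq1).
\label{unin}
\eeq
The species with $s_i>0$, among them the plants, are the residents and
form the set $K$. The others are excluded. Adding the equations
$f_i(s)=0$ gives $c\cdot s=q$.

Such a solution always exists, by a standard argument
\cite{hartman1966}. Let $\tilde g$ be $g$ with $q/x_0$ added to its
component $0$, and consider the convex set $x\geq0$, $x_0\geq1/R$,
$\sum_jx_j\leq R$. By the Brouwer theorem, the projection of
$x+\tilde g(x)$ on this set has a fixed point $s$. It satisfies
$(x-s)\cdot\tilde g(s)\leq0$ for all $x$ in the set. Take $x=\bar x$
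with equal components, so small that $g_j(\bar x)\leq-\gamma<0$ for all
$j$. Since $A$ is antisymmetric, the inequality gives
\beq
\gamma\sum_js_j+\frac{q\bar x_0}{s_0}\leq q+c\cdot\bar x.
\eeq
For large $R$ the two constraints containing $R$ are thus inactive, and
(\ref{unin}) follows.

\subsection{Stability}

We call $s$ stable if all eigenvalues of the Jacobian matrix
\beq
J_{ij}=s_iA_{ij}+\delta_{ij}\,g_i(s)
\eeq
have negative real parts. For any given set of links, every uninvadable
solution is stable unless $(b_{ij},c_i,q)$ belongs to a set of Lebesgue
measure zero. The proof is in the spirit of structural controllability
\cite{lin1974,menara2019}. We fix $K$, for which there are finitely
many choices.

The eigenvalues of $J$ are the $g_i(s)$ with $i\notin K$, and those of
the block $J_K$. This block is similar to the antisymmetric matrix
$B_{ij}=\sqrt{s_is_j}A_{ij}$ with $-q/s_0$ added to the entry $00$. An
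eigenvector $v$ of the latter matrix, with eigenvalue $z$, obeys
\beq
|v|^2\,{\rm Re}\,z=-\frac{q}{s_0}|v_0|^2.
\label{real}
\eeq
Stability can therefore fail only if $g_i(s)=0$ for some $i\notin K$,
or if $B$ has an eigenvector with $v_0=0$.

Suppose first that such an eigenvector has $z=0$. Then the block $A_K$
has a real null vector $v'\neq0$ with $v'_0=0$, which may be chosen
from the $b_{ij}$ alone. As $0=\sum_{i\in K}v'_ig_i(s)=-v'\cdot c$, the
$c_i$ lie on a hyperplane, which has measure zero.

For the remaining cases we take the $s_i$ of the residents as
parameters, in place of $q$ and the $c_i$ of the resident animals. The
old parameters, $q=-s_0(As)_0$ and $c_i=(As)_i$, are polynomials in the
new ones and are equal to them in number. A null set of new parameters
thus gives a null set of old ones. The condition $g_i(s)=0$ for
$i\notin K$ fixes $c_i$, and so defines a null set.

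Suppose finally that $z\neq0$, and let $I$ be the support of $v$. Then
$v$ is an eigenvector of the block $B_I$, whose nonzero eigenvalues are
simple for almost all entries. Indeed, let $\nu$ be the largest number
of disjoint links inside $I$. A principal minor of odd order vanishes,
and one of even order is the square of a sum over pairings, the
Pfaffian. Hence the characteristic polynomial is $z^{|I|-2\nu}$ times a
monic polynomial of degree $2\nu$. The discriminant of the latter is
not identically zero, as one sees by keeping only $\nu$ disjoint links
with distinct strengths.

For almost every $B_I$ there are thus finitely many directions for $v$.
Now, $I$ is linked to some resident $l\notin I$, since otherwise
$0=\sum_{i\in I}s_ig_i(s)=-\sum_{i\in I}c_is_i$. The equation
$\sum_{j\in I}B_{lj}v_j=0$ is then a nontrivial linear condition on
entries that do not belong to $B_I$. It defines a null set, and the
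proof is complete.

The structure of the web may by itself force exclusion. The condition
$\det J_K\neq0$ requires a nonzero Pfaffian on $K$ or on
$K\setminus\{0\}$, so that one of these sets splits into predator-prey
pairs. This is the pairing rule of Haerter, Mitarai, and Sneppen
\cite{haerter2016}. A web that violates it has excluded species for
almost all rates.

\subsection{Food chains}

In the chain of \cite{tome2024}, $b_{10}=a$, $b_{i+1,i}=b$ for
$i\geq1$, and $c_i=c$. Let $\zeta=4bq/c^2$, and let $\zeta_m=m^2$ for
$m$ even and $\zeta_m=m^2-1$ for $m$ odd. The solution with $m$ animals
found there is positive when $\zeta>\zeta_m$, and has
\beq
\frac{q}{s_0}=\frac{acm}{2b} \quad (m\ {\rm even}), \qquad
\frac{q}{s_0}=\frac{ac\,\zeta}{2b(m+1)} \quad (m\ {\rm odd}), \qquad
\rho\equiv\frac{bs_m}{c}=\frac{\zeta-\zeta_m}{\zeta_{m+1}-\zeta_m}.
\label{chain}
\eeq
If $m<n$, then $g_{m+1}(s)=c(\rho-1)$, and $g_i(s)=-c$ for $i>m+1$.
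The matrix $B$ is tridiagonal, so that $Bv=zv$ and $v_0=0$ imply $v=0$.
By (\ref{real}), the solution is stable for
$\zeta_m<\zeta<\zeta_{m+1}$, and for all $\zeta>\zeta_n$ if $m=n$. The
only exceptional values are the thresholds $\zeta_2,\ldots,\zeta_n$.

\section{Stochastic dynamics}

\subsection{Master equation}

The biomasses are now $x_i=\ep N_i$, where the $N_i$ are nonnegative
integers and $\ep=1/N$. Feeding moves one unit from $j$ to $i$ at the
rate $Nb_{ij}x_ix_j$. Annihilation removes one unit of $i$ at the rate
$Nc_ix_i$. Photosynthesis adds one unit of plants at the rate
$\lambda_0=Nq$. These are the processes of \cite{tome2024}. We also let
one unit of the animal $i$ immigrate at a rate $\lambda_i\geq0$. This
rate does not grow with $N$, and leaves the deterministic equations
unchanged. Each process counts as a separate unidirectional transition.

If the process $r$ takes $x$ to $x^r$ at the rate $W_r(x)$, the master
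equation gives $d\la F\ra/dt=\la LF\ra$, where
\beq
LF=\sum_rW_r\,\Delta_rF, \qquad \Delta_rF=F(x^r)-F(x).
\eeq
The total mass $X=\sum_ix_i$ increases only by arrivals at a constant
rate, so that there is no explosion. For a function of a single $N_i$,
\beq
LF=(\alpha_iN_i+\lambda_i)[F(N_i+1)-F(N_i)]+\mu_iN_i[F(N_i-1)-F(N_i)].
\label{marg}
\eeq
Let $h(\ell)=1+1/2+\ldots+1/\ell$, with $h(0)=0$, and let $\chi_i$ be
one if $N_i=0$ and zero otherwise. Then
\beq
Lh(N_i)=g_i+\frac{\lambda_i-\alpha_i}{N_i+1}+\mu_i\chi_i.
\label{Lh}
\eeq

From now on $s$ is a stable uninvadable solution, $\xi=x-s$, and $N$ is
large. The letters $C$ and $\gamma$ stand for large and small positive
constants. They depend only on the web and its rate constants, and may
change from line to line.

Without immigration all states are transient, since each leads to a
state with no animals, after which $N_0$ only grows. We therefore give
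the averages a precise meaning in two regimes. In the {\it stationary
regime} all $\lambda_i$ are positive, and we average over the
stationary distribution, whose existence is shown below. In the {\it
metastable regime} the immigration rates may vanish. The process starts
from any state within a distance $\gamma$ of $s$, and all quantities
are also averaged over $0\leq t\leq\tau$, where
$N^3\leq\tau\leq e^{\gamma N}$.

In both regimes,
\beq
\Big\la N^3|\xi|^6+\sum_{i\notin K}N_i^3\Big\ra\leq C,
\label{est}
\eeq
\beq
|\la LF\ra|\leq C\ep^3 \qquad {\rm whenever}\quad |F|\leq1+X^2.
\label{null}
\eeq
These two estimates, proved in the next two subsections, are all that
we need to calculate the fluxes.

\subsection{Metastable regime}

Since $J_K$ is stable, there is a positive definite matrix $D$ with
$DJ_K+J_K^{\sf T}D=-1$. We define
\beq
Q=\xi_K\cdot D\xi_K+\sum_{i\notin K}x_i, \qquad Y=NQ.
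\eeq
For $Q\leq1$ we have $|\xi|^2\leq CQ$ and $f_K=J_K\xi_K+O(Q)$. Hence
\beq
f\cdot\nabla Q\leq-|\xi_K|^2+\sum_{i\notin K}g_i(s)x_i+C|\xi|Q
\leq-\gamma Q
\eeq
in the region $\Omega$ where $Q\leq Q_0$, provided the constant $Q_0$
is small.

In $\Omega$, the processes that change an excluded species have total
rate at most $C(1+Y)$, and $|\Delta_rY|\leq C$. The others have total
rate at most $CN$, and $|\Delta_rY|\leq C(|\xi_K|+\ep)$. As
$LY=Nf\cdot\nabla Q+O(1)$, we obtain
\beq
LY\leq C-\gamma Y, \qquad \sum_rW_r(\Delta_rY)^2\leq C(1+Y).
\eeq
Let $G_1=e^{\kappa Y}$ with a small constant $\kappa>0$. Expanding the
cube, and using $e^z-1\leq z+z^2$ for $|z|\leq1$, we find in $\Omega$
\beq
LY^3\leq C-\gamma Y^3, \qquad LG_1\leq C-G_1.
\label{local}
\eeq

Let the process start with $Q\leq Q_0/2$, and let $t_*$ be the time at
which it leaves $\Omega$. The Dynkin formula applied to (\ref{local})
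gives
\beq
{\rm E}\int_0^{\min(\tau,t_*)}Y^3dt\leq C(N^3+\tau), \qquad
{\rm Prob}(t_*\leq\tau)\leq(e^{\kappa NQ_0/2}+C\tau)\,e^{-\kappa NQ_0}.
\eeq
The first inequality gives (\ref{est}) for the times before $t_*$. For
later times, note that the increase of $NX$ is bounded by a Poisson
variable of mean $CN\tau$, so that ${\rm E}X^{12}\leq C\tau^{12}$. By
the Schwarz inequality, these times contribute to (\ref{est}) at most
$CN^3\tau^6\,{\rm Prob}(t_*\leq\tau)^{1/2}$. This is exponentially small
if $\tau\leq e^{\gamma N}$ with $\gamma$ small. The same argument shows
that ${\rm E}X^2\leq C$ at the time $\tau$. Since $\la LF\ra$ is the
change of ${\rm E}F$ divided by $\tau$, we also get (\ref{null}).

\subsection{Stationary regime}

When all $\lambda_i$ are positive, every state communicates with the
empty state. We use the Foster-Lyapunov criterion \cite{meyn1993} for
an irreducible and nonexplosive chain. If $G\geq0$ and $LG\leq-\gamma$
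outside a finite set, there is a unique stationary distribution. For
this distribution, $LG\leq C-F$ with $G,F\geq0$ implies
$\la F\ra\leq C$.

The function $G_1$ works only near $s$. We must also show that the web
recovers from any loss of species in a time $e^{o(N)}$. This requires
one function for large masses and another for moderate masses.

{\it Large masses.} The plants grow without limit while the herbivores
are absent. To control this we set
\beq
V=X-\sigma h(N_1)+M\chi_1\omega, \qquad \omega=(1+y)^{-\eta},
\qquad y=X-x_0.
\eeq
Let $c_-$ and $c_+$ be the smallest and largest $c_i$ of the animals,
and fix $C_1$ with $\mu_1\leq C_1(1+y)$. We choose $\sigma=c_-/(2C_1)$
and $\eta=\min\{1,\lambda_1/(4c_+)\}$. The jumps of $V$ are bounded,
and $LX\leq C-c_-y$.

If $N_1=0$, feeding cannot increase $V$, and we omit it in bounding
$Le^{\theta V}$ from above, for $\theta>0$. Among the other processes,
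only annihilation increases $\chi_1\omega$, and it contributes at most
$2\eta c_+\omega$ to its drift. The immigration of species $1$
contributes $-\lambda_1\omega$. With a prime marking the omission of
feeding, and for a large constant $M$,
\beq
{\sum_r}'W_r\Delta_rV\leq C-c_-y-\frac{M\lambda_1\omega}2
\leq-\frac{c_-}2(1+y), \qquad
{\sum_r}'W_r(\Delta_rV)^2\leq C(1+y).
\eeq

If $N_1\geq1$, then $Lh(N_1)\geq b_{10}x_0/2-\mu_1$ and
$L(\chi_1\omega)\leq2\mu_1\omega\leq C(1+y)^{1-\eta}$. The sums
$\sum_rW_r(\Delta_r\,\cdot\,)^2$ for $h(N_1)$ and for $\chi_1\omega$
are each at most $\alpha_1+\lambda_1+\mu_1$. Therefore
\beq
LV\leq C-\gamma X, \qquad \sum_rW_r(\Delta_rV)^2\leq C(1+X).
\eeq
Let $G_2=e^{\theta V}$ with a small constant $\theta\leq1/\sigma$. The
two cases show that, for some constants $R$ and $C_0$,
\beq
LG_2\leq-\gamma G_2+C_0\,{\bf 1}_{X\leq R}, \qquad
\gamma\ep\,e^{\theta X/2}\leq G_2\leq Ce^{\theta X},
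\label{G2}
\eeq
where we used $h(N_1)\leq1+\ln(1+NX)$. The stationary distribution thus
exists and has all moments finite. In particular the left side of
(\ref{null}) vanishes.

{\it Moderate masses.} Here we use discrete forms of the Volterra
function \cite{volterra1931} and of the Gibbs weight that Kerner
\cite{kerner1957} associated with it,
\beq
H=X-\sum_{j\in K}s_jh(N_j), \qquad G_3=e^{-\sqrt N H}.
\eeq
The antisymmetry of $A$ and (\ref{unin}) give
\beq
q-c\cdot x-s\cdot g(x)=2q+x\cdot g(s)\leq2q-\frac{qx_0}{s_0}
\leq\frac{qs_0}{x_0+\ep}+\frac{q\ep}{s_0}.
\eeq
Combining this with (\ref{Lh}) and $LX=q-c\cdot x+O(\ep)$, we find
\beq
LH\leq C\ep+\sum_{j\in K}\frac{s_j\alpha_j}{N_j+1}
\leq C\,\frac{1+X}{N_i+1},
\eeq
where $i$ is the least numerous resident in the state $x$. Writing
$\Lambda=\sqrt N/(N_i+1)$, we have for $X\leq N^{1/10}$
\beq
\frac{LG_3}{G_3}\geq-CN^{1/10}\Lambda
+\sum_rW_r\,\Theta(-\sqrt N\Delta_rH), \qquad \Theta(z)=e^z-1-z.
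\label{LG3}
\eeq
We have $\Theta(z)\geq\min(z^2,|z|)/3$ for all $z$, and
$\Theta(z)\geq z^2/2$ for $z\geq0$. When $Q\geq Q_0/2$, a single term of
the sum outweighs the negative term. There are three cases.

(a) If $N_i\leq N^{1/4}$, the arrival of a unit of $i$ has
$-\sqrt N\Delta_rH\geq\gamma\Lambda$. It contributes at least
$\gamma\Lambda^2$, and so at least $\gamma N^{1/4}\Lambda$.

(b) If $N^{1/4}<N_i\leq Ns_i/2$ and $i=0$, photosynthesis contributes at
least $\gamma N\Lambda^2$. If instead $i\geq1$, the annihilation of $i$
has $\Delta_rH\geq s_i/(2N_i)$ and contributes at least
$\gamma N_i\min(\Lambda^2,\Lambda)$. Both are at least
$\gamma N^{1/4}\Lambda$.

(c) If $N_i>Ns_i/2$, the negative term is $O(N^{-2/5})$, and all
residents have $x_j\geq\gamma$. As $Q\geq Q_0/2$, some species $j$ has
$|\xi_j|\geq\gamma$. If $j\geq1$, its annihilation contributes at least
$c_j\xi_j^2/(3x_j)$. If $j=0$, photosynthesis contributes at least
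$q[1-s_0/(x_0+\ep)]^2/3$. Both exceed a positive constant.

Since $\Lambda\geq\gamma N^{-1/2}$ in (a) and (b), we conclude that
\beq
LG_3\geq\ep\,G_3 \qquad {\rm for}\quad Q\geq Q_0/2,\quad X\leq N^{1/10}.
\label{G3}
\eeq
From $X/2-C\ln N\leq H\leq X$ we get $G_3\geq e^{-R\sqrt N}$ for
$X\leq R$, and $G_3\leq G_*=e^{C\sqrt N\ln N}$ everywhere. For
$X>N^{1/10}$ we get $LG_3\geq-CN(1+X)^2G_3\geq-e^{-N^{3/5}/4}$.

{\it Joining the regions.} Consider the nonnegative function
\beq
G_4=G_2+C_0Ne^{R\sqrt N}(G_*-G_3),
\eeq
and let $Q\geq Q_0/2$. By (\ref{G3}), the drift of the second term
cancels the constant $C_0$ in (\ref{G2}) for $X\leq R$, and is negative
up to $X=N^{1/10}$. Beyond that it is negligible compared with $G_2$.
Hence
\beq
LG_4\leq-\gamma\ep(1+X)^6 \qquad {\rm for}\quad Q\geq Q_0/2.
\label{G4}
\eeq

Let $G_5=e^{\kappa NQ_0/2}(1+G_4)$, and define $G=\min(G_1,G_5)$ in
$\Omega$ and $G=G_5$ outside. For $Q\leq Q_0/2$ we have $G=G_1$. For
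$Q_0\leq Q\leq2Q_0$ we have $G_5\leq G_1$, because $G_4\leq e^{o(N)}$ on
bounded sets. Thus $G\leq G_5$ everywhere, and $G\leq G_1$ within one
jump of $\Omega$. It follows that $LG\leq LG_1$ at the states of
$\Omega$ where $G=G_1$, and $LG\leq LG_5$ at all other states. By
(\ref{local}) and (\ref{G4}),
\beq
LG\leq C-\gamma\Big(N^3|\xi|^6+\sum_{i\notin K}N_i^3\Big)
\eeq
everywhere, which proves (\ref{est}). As (\ref{est}) cannot hold for
two different points, the stable solution $s$ is unique.

\subsection{Entropy flux}

We adopt the definitions of \cite{tome2024}. The entropy is
$S=-k\sum_xP\ln P$, and its production rate and flux are
\beq
\Pi=k\sum_{r,x}W_r(x)\Big\{P(x)\ln\frac{P(x)}{P(x^r)}-P(x)+P(x^r)\Big\},
\qquad
\Psi=k\sum_{r,x}W_r(x)\{P(x^r)-P(x)\}.
\label{def}
\eeq
They obey $dS/dt=\Pi-\Psi$. The sums may be rearranged because the
finite moments of $P$ make $\sum W_rP|\ln P|$ finite, and the other
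logarithmic terms all have the same sign. In the stationary regime
$\Pi=\Psi$. In the metastable regime $\Pi=\Psi+O(\ep^2)$, since $S=0$
initially and ${\rm E}X\leq C$ implies $S\leq C\ln N$ at the time
$\tau$.

By (\ref{def}), each process contributes to $\Psi/k$ the average of its
rate into a state minus its rate out of that state. For feeding, the
difference is
\beq
\ep b_{ij}\{(N_i-1)(N_j+1)(1-\chi_i)-N_iN_j\}
=b_{ij}\{x_i-x_j+x_j\chi_i-\ep(1-\chi_i)\}.
\eeq
The factor $1-\chi_i$ is needed because a state with $N_i=0$ cannot be
reached by a gain of $i$. For annihilation the difference is $c_i$, and
for photosynthesis and immigration it is $-\lambda_i\chi_i$. The sum is
the exact expression
\beq
\frac\Psi k=-\sum_{i=0}^n\la g_i\ra
+\sum_{i=0}^n\la(\alpha_i-\lambda_i)\chi_i\ra
-\ep\sum_{ij}b_{ij}\la1-\chi_i\ra.
\label{exact}
\eeq
The first sum gives the average of $-\nabla\cdot f$. The second comes
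from the boundary of the space of states, and is lost in a
Fokker-Planck expansion.

To evaluate the first sum we apply (\ref{null}) to $x_i$. Since
$Lx=J\xi+O(|\xi|^2+\ep)$ and $J$ is invertible, (\ref{est}) gives
\beq
\la\xi\ra=O(\ep),
\label{mean}
\eeq
and so $\la g_i\ra=g_i(s)+O(\ep)$. For a resident,
$(1+X)\chi_i\leq C|\xi|^6$. The residents thus contribute only
$O(\ep^2)$ to the second sum, even though $\lambda_0=Nq$.

For an excluded species we introduce $\Gamma(z)=\la z^{N_i}\ra$, with
$0\leq z\leq1$. The function $F=1+z+\ldots+z^{N_i-1}$ is at most $NX$,
so that $\la LF\ra=O(\ep^2)$. By (\ref{marg}),
\beq
LF=\lambda_iz^{N_i}-[\mu_i(x)-z\alpha_i(x)]N_iz^{N_i-1}.
\eeq
We denote by $\bar\alpha_i$ and $\bar\mu_i$ the values at $x=s$. Using
them in this equation causes an error of at most
$C\la|\xi|N_i\ra=O(\sqrt\ep)$. Hence, uniformly in $z$,
\beq
(\bar\mu_i-z\bar\alpha_i)\Gamma'(z)=\lambda_i\Gamma(z)+O(\sqrt\ep).
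\eeq
Stability ensures that $\bar\mu_i>\bar\alpha_i$. Integrating from
$\Gamma(1)=1$, we obtain $\la\chi_i\ra=\Gamma(0)=p_i+O(\sqrt\ep)$, where
\beq
p_i=\Big(1-\frac{\bar\alpha_i}{\bar\mu_i}\Big)^{\lambda_i/\bar\alpha_i},
\eeq
to be read as $e^{-\lambda_i/\bar\mu_i}$ if $\bar\alpha_i=0$. This is
the weight of zero in the negative binomial law of Kendall
\cite{kendall1948}. Substitution in (\ref{exact}) gives
\beq
\frac\Psi k=\frac{q}{s_0}+\sum_{i\notin K}\psi_i+O(\sqrt\ep), \qquad
\psi_i=\bar\mu_i-\bar\alpha_i+(\bar\alpha_i-\lambda_i)\,p_i.
\label{psi}
\eeq

\subsection{Energy flux}

The energy function of \cite{tome2024} is $kT\sum_i\ln x_i$, which is
infinite when a species is absent. We use its discrete form
${\cal E}=kT\sum_ih(N_i)$. Each $h(N_i)$ differs from $\ln x_i$ by a
constant plus $O(1/N_i)$. The energy brought in by photosynthesis per
unit time is then
\beq
\varphi=kT\Big\la\frac{q}{x_0+\ep}\Big\ra.
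\eeq

Since $h(N_i)\leq NX$, equations (\ref{Lh}) and (\ref{null}) give, for
every resident,
\beq
\la g_i\ra=\Big\la\frac{\alpha_i-\lambda_i}{N_i+1}\Big\ra+O(\ep^2).
\label{bal}
\eeq
For $i=0$ the average on the right is $-\varphi/kT$. Using
(\ref{mean}), we find
\beq
\frac{\varphi}{kT}=\sum_lb_{l0}\la x_l\ra+O(\ep^2)=\frac{q}{s_0}+O(\ep).
\label{phi}
\eeq

\subsection{Relation between the entropy and energy fluxes}

Equations (\ref{psi}) and (\ref{phi}) give our main result. Whenever the
uninvadable solution is stable, and hence for every web and almost all
rate constants, we have in both regimes
\beq
\Psi=\frac\varphi T+k\sum_{i\notin K}\Big\{\bar\mu_i-\bar\alpha_i
+(\bar\alpha_i-\lambda_i)
\Big(1-\frac{\bar\alpha_i}{\bar\mu_i}\Big)^{\lambda_i/\bar\alpha_i}\Big\}
+O(N^{-1/2}),
\label{main}
\eeq
with $\varphi=kTq/s_0+O(1/N)$. The same formula holds for $\Pi$.

Every term $\psi_i$ of the sum is positive. This is evident for
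$\lambda_i\leq\bar\alpha_i$. Otherwise, let
$z=(\lambda_i-\bar\alpha_i)/\bar\mu_i$. From
$1-\bar\alpha_i/\bar\mu_i\leq e^{-\bar\alpha_i/\bar\mu_i}$ we get
$(\lambda_i-\bar\alpha_i)p_i\leq(\bar\mu_i-\bar\alpha_i)ze^{-z}$, so
that
\beq
\psi_i\geq(1-e^{-1})(\bar\mu_i-\bar\alpha_i)>0.
\eeq
In the limit $N\to\infty$ we thus have $T\Psi\geq\varphi$, with equality
if and only if no species is excluded.

The divergence formula \cite{oliveira2024} would give
$\bar\mu_i-\bar\alpha_i$ in place of $\psi_i$, which is correct only if
$\lambda_i=\bar\alpha_i$. For the original model, without immigration,
(\ref{main}) gives in the limit
\beq
\Psi=k\frac{q}{s_0}+k\sum_{i\notin K}\bar\mu_i.
\label{zero}
\eeq
An extinct species contributes here because (\ref{def}) counts the
transitions that lead from $N_i=1$ to $N_i=0$. Its term disappears only
if the species is deleted from the model. That cannot be done if the
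species ever immigrates, and (\ref{zero}) is also the limit
$\lambda_i\to0$ of the stationary value.

In the metastable regime, the derivation of (\ref{main}) uses neither
$c_i>0$ nor the antisymmetry of $A$. It therefore covers feeding with
losses. A process that removes a unit of $j$ at the rate
$Nb'_{ij}x_ix_j$ adds $b'_{ij}x_i$ to $\mu_j$, and leaves the form of
(\ref{marg}) and (\ref{exact}) unchanged. Thus (\ref{main}) holds in
this regime at any stable solution, for arbitrary efficiencies.

\subsection{Finite populations}

When no species is excluded we can go one order further. For $i\geq1$
we expand the right side of (\ref{bal}) around $s$. By (\ref{est}), the
states with $x_i<s_i/2$ contribute $O(\ep^3)$. By (\ref{est}) and
(\ref{mean}), the linear term and the remainder contribute $O(\ep^2)$.
Hence $\la g_i\ra=\ep(\bar\mu_i-\lambda_i)/s_i+O(\ep^2)$.

Together with $\la LX\ra=O(\ep^3)$, this gives
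$\la x\ra=s+\ep u+O(\ep^2)$, where
\beq
(Au)_i=\frac{\bar\mu_i-\lambda_i}{s_i} \quad (i\geq1), \qquad
c\cdot u=\sum_{i=1}^n\lambda_i.
\label{u}
\eeq
This linear system is nonsingular. Indeed,
$s\cdot Au=qu_0/s_0-c\cdot u$, so that a solution of the homogeneous
system obeys $Ju=0$. Equations (\ref{exact}) and (\ref{phi}) now become
\beq
\Psi=\frac\varphi T-\frac kN\Big(\sum_{i=1}^n
\frac{\bar\mu_i-\lambda_i}{s_i}+\sum_{ij}b_{ij}\Big)+O(N^{-2}), \qquad
\frac\varphi{kT}=\frac q{s_0}+\frac1N\sum_lb_{l0}u_l+O(N^{-2}).
\label{finite}
\eeq

The fluctuations also determine the energy input, whether or not there
are excluded species. For $F=\sum_{i\in K}\xi_i^2/(2s_i)$, equation
(\ref{marg}) gives
\beq
LF=\sum_{i\in K}\frac1{s_i}\Big\{\xi_iLx_i
+\frac\ep2[(\alpha_i+\mu_i)x_i+\ep\lambda_i]\Big\}.
\eeq
In the first part, the products $\xi_iA_{ij}\xi_j$ between residents
cancel by antisymmetry, leaving $-q\xi_0^2/s_0^2$. The cubic terms, the
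immigration terms, and the products with excluded species have averages
$O(\ep^{3/2})$. The square bracket has the average
$2\bar\mu_is_i+O(\ep)$, including for $i=0$. By (\ref{null}),
\beq
\frac{q}{s_0^2}\la\xi_0^2\ra=\ep\sum_{i\in K}\bar\mu_i+O(\ep^{3/2}).
\eeq
In terms of the Fano factor of the plants,
${\cal F}=(\la N_0^2\ra-\la N_0\ra^2)/\la N_0\ra$, we reach the sum rule
\beq
\varphi\,{\cal F}=kT\sum_{i\in K}\bar\mu_i+O(N^{-1/2}).
\label{sum}
\eeq
The right side contains only the turnover rates of the residents,
however they are linked. In the limit,
$\Psi{\cal F}\geq k\sum_{i\in K}\bar\mu_i$, again with equality if and
only if no species is excluded.

\subsection{Simple models}

We return to the food chain, with $\lambda_i=\lambda$ for all animals.
For $\zeta_m<\zeta<\zeta_{m+1}$ and $m<n$, all excluded species have
$\bar\mu_i=c$. The first has $\bar\alpha_{m+1}=c\rho$ and the others have
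$\bar\alpha_i=0$. In the limit $N\to\infty$,
\beq
\frac\Psi k=\frac q{s_0}+c(1-\rho)
+(c\rho-\lambda)(1-\rho)^{\lambda/(c\rho)}
+(n-m-1)(c-\lambda e^{-\lambda/c}),
\eeq
with $q/s_0$ and $\rho$ given by (\ref{chain}).

Let $q_*=c^2\zeta_{m+1}/(4b)$ be the production at which species $m+1$
becomes a resident, so that $1-\rho$ is proportional to $q_*-q$. The
energy input is continuous and piecewise linear in $q$. For
$0<\lambda<c$, the entropy flux is also continuous, but as $q$ increases
to $q_*$,
\beq
\Psi(q)-\Psi(q_*)\simeq k(c-\lambda)(1-\rho)^{\lambda/c}.
\eeq
Its slope diverges, with an exponent that varies continuously with
$\lambda$. For $\lambda=0$, the flux drops by $kc$ at each threshold.

The three-level example of \cite{tome2024} has $c_1=0$, $c_2=c$, and no
immigration. Its solution $s=(bq/ac,\,c/b,\,q/c)$ is stable, since $B$
is tridiagonal, and the results for the metastable regime apply. The
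turnover rates are $ac/b$, $bq/c$, and $c$, and (\ref{u}) gives
$u_1=c^2/(bq)$. From (\ref{finite}) and (\ref{sum}),
\beq
\frac\Psi k=\frac{ac}b+\frac1N\Big(\frac{ac^2}{bq}-\frac{b^2q}{c^2}
-\frac{c^2}q-a-b\Big)+O(N^{-2}), \qquad
{\cal F}=1+\frac ba+\frac{b^2q}{ac^2}+O(N^{-1/2}).
\eeq
The leading term $ac/b$ is the value obtained in \cite{tome2024}.

\section{Discussion and conclusion}

We have calculated the entropy production of a food web from its master
equation, without supposing a form for the distribution. The
concentration of the distribution was proved, both during the
metastable period and in the stationary state with immigration. In the
second case the proof needs only the linear stability of the uninvadable
solution, which holds for almost all rate constants. The recovery from
distant states follows from the Volterra function and the noise, so that
we did not have to rule out other invariant sets of the deterministic
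motion.

When all species coexist, the relation $\Psi=\varphi/T=kq/s_0$ of
Tom\'e and de Oliveira is the leading term of (\ref{finite}). Otherwise
it must be replaced by (\ref{main}). The excluded species hold a
vanishing fraction of the biomass, and yet each produces entropy at the
same order in $N$ as all the residents together. This is possible
because the entropy production (\ref{def}) is not extensive. It depends
on the whole pool of species that can reach the habitat, a point to keep
in mind before comparing it with a measured heat flow.

Our results leave out the exceptional set of rate constants, which
includes the thresholds themselves. The constants in the error terms
are not uniform near this set, and the singularity of the food chain
refers to the limit $N\to\infty$ taken first. Its rounding at finite $N$
remains to be determined, as does the stationary regime for feeding with
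losses.

\end{document}
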